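\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{Note}[theorem]{Note}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\bL}{\bar{\mathcal L}}
\newcommand{\fL}{\mathfrak L_\epsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\bP}{\bar{\mathcal P}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\Err}{\mathrm{Err}_\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Uniform in time averaging: a characterization]{Uniform in Time Averaging for Stochastic Differential Equations: a Necessary and Sufficient Condition and Sharp Rates}
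\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when averaging for fully coupled slow-fast SDEs holds uniformly in time (UiT). Fix a uniformly elliptic averaged equation on $\R^n$ with bounded smooth coefficients and generator $\bL$, and suppose it has an invariant probability measure. Then UiT averaging holds for all slow-fast systems with this averaged equation if and only if $\bL V+\theta|\nabla V|\le-1$ outside a compact set, for some $V\geq0$ and $\theta>0$. In that case the error is bounded by a power of $\epsilon$. Otherwise there is a smooth system for which the error is as large as possible. If there is no invariant probability measure, UiT averaging always holds for observables vanishing at infinity. Exponential, or even integrable, decay of the derivatives of the averaged semigroup in the sup norm is not necessary.

The main tool is a comparison theorem: at all times, the slow variable behaves like the averaged diffusion with an extra drift of size $O(\epsilon)$. It gives the bound $\epsilon\sqrt{1+t}$ without any ergodicity of the slow motion. Under a moment bound, it also turns a mixing rate $t^{-\kappa}$ into a UiT rate with the sharp exponent $\min\{1,2\kappa\}$.

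\medskip
\noindent{\sc Keywords.} Averaging, uniform in time approximations, Poisson equations, controlled diffusions, polynomial ergodicity.

\noindent{\sc AMS Classification (MSC 2020).} 60J60, 60H10, 34K33, 47D07, 93E20.
\end{abstract}
\maketitle

\section{Introduction}
We ask for which averaged equations the averaging principle is valid \emph{uniformly in time} (UiT). We answer this question for uniformly elliptic averaged equations with bounded smooth coefficients, and we identify the sharp exponent of convergence.

{\bf Averaging.} The systems in question are
\begin{equation}\label{sf}
\begin{aligned}
dX_t&=b(X_t,Y_t)\,dt+\sqrt2\,\sigma(X_t,Y_t)\,dW_t, & X_0&=x\in\R^n,\\
dY_t&=\epsilon^{-1}g(X_t,Y_t)\,dt+\sqrt{2/\epsilon}\;a(X_t,Y_t)\,dB_t, & Y_0&=y\in\R^d,
\end{aligned}
\end{equation}
with $W,B$ independent Brownian motions and $\epsilon\in(0,1]$. Let $\mu^x$ be the invariant measure of the fast equation when its first argument is frozen at $x$. On bounded time intervals it is classical \cite{Kh,PV} that $X$ converges in law to the solution of
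\begin{equation}\label{avg}
d\bar X_t=\bar b(\bar X_t)\,dt+\sqrt2\,\bar\sigma(\bar X_t)\,dW_t,\qquad \bar b=\mu^x(b),\quad \bar\sigma\bar\sigma^T=\mu^x(\sigma\sigma^T).
\end{equation}

Building on \cite{BDOZ}, Crisan, Dobson, Goddard, Ottobre and Souttar \cite{CDGOS} proved a weak error bound $C\epsilon$ with $C$ independent of time. They assume Strong Exponential Stability (SES), that is, exponential decay of the space derivatives of the frozen and averaged semigroups. Schuh and Souttar \cite{SS} work instead from contractivity. The most general result we know is due to Xie and Zhang \cite{XZ}. They assume that all moments of \eqref{sf} are bounded uniformly in $t$ and $\epsilon$, and that \eqref{avg} mixes at a rate which is integrable in time. All these conditions are sufficient ones. In \cite[Example 8.2]{CDGOS} it is suggested that some decay of the derivatives of the averaged semigroup should also be necessary.

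{\bf The criterion.} Let $\bL$ be the generator of \eqref{avg}. The deciding property turns out to be the following.
\begin{equation}\label{L}\tag{L}
\begin{gathered}
\text{There exist $\theta>0$ and $0\le V\in C^2(\R^n)$ such that}\\
\bL V+\theta|\nabla V|\le-1\quad\text{outside a compact set.}
\end{gathered}
\end{equation}
For a positive recurrent averaged equation we prove that \eqref{L} is necessary and sufficient for UiT averaging of all systems \eqref{sf} which average to it (Theorem \ref{main}). The condition involves the averaged equation alone. No confinement is asked of $b(\cdot,y)$ for individual $y$, and no moment bound is assumed for $X$. For Langevin dynamics in one dimension, \eqref{L} says exactly that the invariant measure has an exponential moment. Thus UiT averaging can fail for equations that mix faster than any power of $t$. Conversely, it can hold at rate $\epsilon$ when the derivatives of the averaged semigroup are not even integrable in time (Section \ref{sec:ex}).

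{\bf Rates.} Theorem \ref{comp} bounds the averaging error by the sensitivity of \eqref{avg} to an extra drift of size $C\epsilon$. In particular, averaging is always valid up to times $o(\epsilon^{-2})$. Theorem \ref{rate} shows that the UiT rate $\epsilon$ needs only a mixing rate $t^{-\kappa}$ with $\kappa>1/2$, rather than an integrable one. For smaller $\kappa$ the exponent is $2\kappa$. The horizon $\epsilon^{-2}$ and the exponent $2\kappa$ are both sharp.

{\bf Method.} We use the perturbed test functions of \cite{PSV}. Comparing the Fokker--Planck equation of a marginal with that of an effective diffusion is an idea from \cite{Gy,LL}. The new step is to smooth the marginal with a Markov kernel which commutes with $\bL$ and dominates its own derivatives. All error terms, which contain up to four derivatives, then become one bounded drift. Conditions like \eqref{L} describe uniform stability in ergodic control \cite{ABG}, and we borrow the vanishing discount argument from that theory. To prove necessity we show that a fast oscillator can imitate the optimal control.

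The rest of the paper is organized in this way. Section \ref{sec:not} contains the assumptions and Section \ref{sec:main} the main results. Section \ref{sec:prel} collects estimates for the averaged semigroup. The comparison theorem is proved in Section \ref{sec:comp}, the UiT bounds in Section \ref{sec:uit} and necessity in Section \ref{sec:nec}. Section \ref{sec:ex} gives examples.

\section{Notation and Assumptions}\label{sec:not}
Put $\Sigma=\sigma\sigma^T$ and $\bar\Sigma=\bar\sigma\bar\sigma^T$. The generator of \eqref{sf} is $\fL=\cL_S+\epsilon^{-1}\cL^x$, where
\[
\cL_S=b\cdot\nabla_x+\Sigma:\nabla_x^2,\qquad \cL^x=g\cdot\nabla_y+aa^T:\nabla_y^2,\qquad\text{and}\qquad \bL=\bar b\cdot\nabla+\bar\Sigma:\nabla^2 .
\]
The semigroups of \eqref{sf} and \eqref{avg} are $\cP^\epsilon_t$ and $\bP_t$. We write $\jb x=(1+|x|^2)^{1/2}$, $\|f\|_{C_b^k}=\max_{|\alpha|\le k}\|\partial^\alpha f\|_\infty$, and $\|\cdot\|$ for the total variation norm of a measure. The space $C_0$ consists of the continuous functions vanishing at infinity. As in \cite[Theorem 3.6]{CDGOS}, the error is measured on $C_b^4(\R^n)$:
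\[
\Err(t;x,y)=\sup\big\{|\cP^\epsilon_tf(x,y)-\bP_tf(x)|:\ \|f\|_{C_b^4}\le1\big\}.
\]
An invariant probability measure of \eqref{avg} is denoted by $\pi$, and $\Delta_T(x)=\|\delta_x\bP_T-\pi\|$. For bounded measurable $c:[0,\infty)\times\R^n\to\R^n$ we consider
\begin{equation}\label{ctrl}
dZ_t=\big(\bar b(Z_t)+c(t,Z_t)\big)dt+\sqrt2\,\bar\sigma(Z_t)\,dW_t .
\end{equation}
Under Assumption \ref{A1} below, it is weakly well posed by Girsanov's theorem. The \emph{sensitivity} of the averaged equation is
\[
\omega_x(\theta)=\sup\big\{\|\mathrm{Law}(Z_t)-\delta_x\bP_t\|:\ t\ge0,\ |c|\le\theta,\ Z_0=x\big\}.
\]

\begin{assumption}[Averaged equation]\label{A1}
The coefficients $\bar b,\bar\Sigma$ belong to $C_b^\infty$, and $\bar\Sigma\ge\lambda_-I$ for some $\lambda_->0$. We take $\bar\sigma=\bar\Sigma^{1/2}$.
\end{assumption}

\begin{assumption}[Slow-fast system]\label{A2}
There are constants $K_0,r_0>0$ and a function $1\le\Lambda\in C^2(\R^d)$ such that the following hold.
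\begin{itemize}
\item[{[C1]}] The coefficients of \eqref{sf} are locally Lipschitz, $b$ and $\sigma$ are bounded, and solutions do not explode.
\item[{[C2]}] $\cL^x(\Lambda^2)\le K_0-r_0\Lambda^2$ for all $x,y$.
\item[{[C3]}] For $\phi=b_i$ and $\phi=\Sigma_{ij}$, with $\bar\phi$ the corresponding coefficient of $\bL$, the Poisson equation $\cL^x\chi_\phi=\bar\phi-\phi$ has a solution $\chi_\phi$. This solution and its first two derivatives in $x$ and in $y$ are continuous, and $|\partial_x^\alpha\chi_\phi|\le K_0\Lambda(y)$ for $|\alpha|\le2$.
\end{itemize}
\end{assumption}
Assumption \ref{A1} is in force throughout. A system satisfying Assumption \ref{A2} is called \emph{admissible} for $\bL$.

\begin{Note}
Condition [C3] expresses that \eqref{avg} is the averaged equation of \eqref{sf}. Bounds of this type, with $\Lambda$ a power of $\jb y$, are what the theory of Poisson equations with a parameter provides; see \cite{PV}, \cite[Theorem 3.1]{CDGOS} and \cite{XZ}. We use no ellipticity or monotonicity of the fast equation, whose drift may grow super-linearly. Coefficients periodic in $y$, that is, fast motion on a torus, are included with $\Lambda=1$. The slow coefficients must be bounded, so the results of \cite{CDGOS,XZ} on super-linear slow drifts are not contained in ours.
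\end{Note}

\section{Main Results}\label{sec:main}

\begin{theorem}\label{main}
Exactly one of the following three cases occurs.
\begin{itemize}
\item[(i)] Condition \eqref{L} holds. Then \eqref{avg} has an invariant probability measure. Moreover there is $\gamma\in(0,1]$, depending only on $\bL$, such that for every admissible system and every $(x,y)$ there is $C$ with
\begin{equation}\label{uit}
\sup_{t\ge0}\Err(t;x,y)\le C\epsilon^\gamma\qquad\text{for all }\epsilon\in(0,1].
\end{equation}
\item[(ii)] Condition \eqref{L} fails, and \eqref{avg} has an invariant probability measure $\pi$. Then there are an admissible system with $C_b^\infty$ coefficients and a sequence $\epsilon_k\to0$ such that, for every $(x,y)$ and every $0\le f\in C_c(\R^n)$,
\[
\liminf_{k\to\infty}\ \sup_{t\ge0}\big(\bP_tf(x)-\cP_t^{\epsilon_k}f(x,y)\big)\ge\pi(f).
\]
\item[(iii)] Equation \eqref{avg} has no invariant probability measure. Then for every admissible system, every $(x,y)$ and every $f\in C_0(\R^n)$,
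\[
\lim_{\epsilon\to0}\ \sup_{t\ge0}|\cP_t^\epsilon f(x,y)-\bP_tf(x)|=0 .
\]
\end{itemize}
\end{theorem}

So for a positive recurrent averaged equation three statements are equivalent: UiT convergence for all admissible systems, UiT convergence with a power rate for all admissible systems, and \eqref{L}. With no recurrence assumption, UiT convergence holds for all admissible systems and all $f\in C_c^\infty$ if and only if we are not in case (ii).

The next result requires no ergodicity of the slow motion.

\begin{theorem}\label{comp}
For every admissible system there is $C$ such that, for all $\epsilon,t,x,y$ and with $\eta=\epsilon\Lambda(y)$,
\[
\Err(t;x,y)\le C\min\big\{\eta\sqrt{1+t},\ \eta+\omega_x(C\eta)\big\}.
\]
\end{theorem}

\begin{theorem}\label{rate}
Fix an admissible system, an initial datum $(x,y)$ and $\kappa>0$. Assume one of the following.
\begin{itemize}
\item[(a)] The measure $\pi$ exists, and for some $k\geq0$ we have $\Delta_T(z)\le C\jb z^kT^{-\kappa}$ for all $z$ and $T\ge1$. Moreover $\E\jb{X_t}^k$ is bounded uniformly in $t\ge0$ and in small $\epsilon$.
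\item[(b)] There are $\theta,c_0>0$ and $1\le V\in C^2(\R^n)$ with $\bL V+\theta|\nabla V|\le-c_0V^{\kappa/(1+\kappa)}$ outside a compact set.
\end{itemize}
Then \eqref{uit} holds with $\gamma=1$ if $\kappa>1/2$, and with every $\gamma<2\kappa$ if $\kappa\le1/2$. For $\kappa<1/2$, hypothesis {\rm(a)} does not imply \eqref{uit} for any $\gamma>2\kappa$.
\end{theorem}

\begin{Note}
Case (ii) is consistent with \cite{XZ}, since the moment bound assumed there for \eqref{sf} is what breaks down. In case (iii) UiT convergence can fail for observables that do not vanish at infinity (Example \ref{ex:bm}). We do not classify when this happens.
\end{Note}

\section{Preliminary Results on the averaged semigroup}\label{sec:prel}
We use the following classical consequences of Assumption \ref{A1} \cite{Ar,Fr}. For $0<t\le2$ the transition density $\Gamma_t$ of \eqref{avg} satisfies
\begin{equation}\label{gauss}
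\Gamma_t(x,z)\ge C^{-1}t^{-\frac n2}e^{-C|x-z|^2/t},\qquad |\partial^\alpha_x\Gamma_t(x,z)|\le C_\alpha t^{-\frac{n+|\alpha|}2}e^{-|x-z|^2/(C_\alpha t)} .
\end{equation}
The parabolic Harnack inequality and the interior derivative estimates hold for $\partial_t-\bL$ and $\partial_t-\bL^*$, with constants independent of the position of the cylinder. The semigroup preserves $C_0$ and is bounded on $C_b^4$ uniformly for $t\le2$. If $\pi$ exists, it is unique, it has a positive density, and $\Delta_T(x)\to0$ for all $x$.

\subsection{A smoothing kernel}
Define
\[
\cR=\int_1^\infty e^{1-s}\bP_s\,ds,\qquad r(x,z)=\int_1^\infty e^{1-s}\Gamma_s(x,z)\,ds .
\]
Then $\cR$ is a Markov operator with bounded density $r$, and it commutes with $\bP_t$. Integration by parts in $s$ gives, for $u\in C_b^2$,
\begin{equation}\label{res}
\bL\cR u=\cR\bL u,\qquad \cR u=\bP_1u+\cR\bL u .
\end{equation}

\begin{lemma}\label{kernel}
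\begin{itemize}
\item[(a)] For all $\alpha$, $|\partial_x^\alpha r|+|\nabla_z\partial_x^\alpha r|\le C_\alpha r$. Also $r(x,z)\ge C^{-1}e^{-C|x-z|}$.
\item[(b)] For $|\alpha|\ge1$ and $A>0$ there is a vector field $J^0_\alpha$ with $|J^0_\alpha(x,z)|\le C_{\alpha,A}e^{-A|x-z|}$ such that $\partial^\alpha\bP_1u(x)=\int J^0_\alpha(x,z)\cdot\nabla u(z)\,dz$ for all $u\in C_b^1$.
\item[(c)] For $|\alpha|\ge1$ there is a vector field $J_\alpha$ with $|J_\alpha|\le C_\alpha r$ such that $\partial^\alpha\cR u(x)=\int J_\alpha(x,z)\cdot\nabla u(z)\,dz$ for all $u\in C^1$ with $\cR(|u|+|\nabla u|)(x)<\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For $t>-1$ put $v(t,x,z)=\int_1^\infty e^{1-s}\Gamma_{s+t}(x,z)\,ds$. This positive function solves the backward equation in $(t,x)$ and the forward equation in $(t,z)$. We have $v(0,\cdot,\cdot)=r$ and $v(t,\cdot,\cdot)\le e^tr$ for $t\ge0$. Apply the Harnack inequality first in $x$ and then in $z$. For $-3/4\le t\le0$ and $|x'-x|,|z'-z|\le1$ we get
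\[
v(t,x',z')\le Cv(1,x,z')\le Cv(2,x,z)\le Cr(x,z).
\]
Interior estimates in $x$ give $|\partial_x^\alpha v(t,x,z')|\le C_\alpha r(x,z)$ for $-1/2\le t\le0$. Since $\partial_x^\alpha v$ solves the forward equation, interior estimates in $z$ bound its gradient. The lower bound follows from $|\nabla_z\log r|\le C$ and $r(x,x)\ge C^{-1}$.

(b) Translate so that $x=0$, and let $G=\partial_x^\alpha\Gamma_1(0,\cdot)$. Then $\int G=0$ and $|G(z)|\le C\prod_j\psi(z_j)$, where $\psi(s)=\frac A2e^{-A|s|}$. Put
\[
G_i(z)=\psi(z_1)\cdots\psi(z_i)\int G\,dz_1\cdots dz_i,
\]
so that $G_0=G$ and $G_n=0$. The difference $G_{i-1}-G_i$ is bounded by $C\prod_j\psi(z_j)$ and has zero integral in $z_i$. Hence its primitive in $z_i$ obeys the same bound. Take minus this primitive as the $i$-th component of $J^0_\alpha$. Then $G=-\operatorname{div}J_\alpha^0$, as required.

(c) For $u\in C_c^\infty$, apply $\partial^\alpha$ to the second identity in \eqref{res} and integrate by parts in $z$. This gives the formula with
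\[
J_\alpha=J^0_\alpha+\bar b(z)\,\partial_x^\alpha r-\operatorname{div}_z\big(\bar\Sigma(z)\,\partial_x^\alpha r\big).
\]
By (a), and by (b) with $A$ large, $|J_\alpha|\le C_\alpha r$. General $u$ are reached by cut-off, mollification and dominated convergence.
\end{proof}

\subsection{Drift perturbations and Lyapunov functions}
\begin{lemma}\label{super}
Let $|c|\le\theta$, and let $(q_t)_{t\ge0}$ be probability measures such that
\[
q_t(u)-q_0(u)=\int_0^tq_s\big(\bL u+c(s,\cdot)\cdot\nabla u\big)ds\qquad\text{for all }u\in C_c^\infty .
\]
Then $q_t=\mathrm{Law}(Z_t)$, where $Z$ solves \eqref{ctrl} with $Z_0\sim q_0$. Moreover $\|q_t-q_0\bP_t\|\le C\theta\sqrt t$.
\end{lemma}
\begin{proof}
The first claim is the superposition principle for Fokker--Planck equations with bounded measurable coefficients \cite[Theorem 2.6]{Fi}. By Girsanov's theorem, the relative entropy of $q_t$ with respect to $q_0\bP_t$ is at most $C\theta^2t$. Pinsker's inequality gives the second claim.
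\end{proof}

\begin{lemma}\label{mom}
Let $0<\kappa<p-1$. Let $V_t\ge1$ be an It\^o process whose drift is at most $-c_0V_t^{1-1/p}+K\one_{\{V_t\le K\}}$, with $c_0>0$. Then $\sup_t\E V_t^{\kappa/p}\le\E V_0^{\kappa/p}+C(\kappa,p,c_0,K)$.
\end{lemma}
\begin{proof}
Put $\Psi(u,v)=v\,(v^{1/p}+\delta u)^{\kappa-p}$ with $\delta=c_0\kappa/p^2$. The ratio
\[
\frac{v\,\partial_v\Psi}{\Psi}=1-\Big(1-\frac\kappa p\Big)\frac{v^{1/p}}{v^{1/p}+\delta u}
\]
lies in $[\kappa/p,1]$ and is non-increasing in $v$. Hence $\Psi$ is increasing and concave in $v$. Also
\[
0\le-\partial_u\Psi\le\delta p\,\Psi v^{-1/p}\le c_0v^{1-1/p}\partial_v\Psi .
\]
So the drift of $s\mapsto\Psi(t-s,V_s)$ is at most $K\partial_v\Psi\le K(1+\delta(t-s))^{\kappa-p}$. This is integrable uniformly in $t$, because $p-\kappa>1$. Conclude by localization and Fatou's lemma, using $\Psi(t,v)\le\Psi(0,v)=v^{\kappa/p}$.
\end{proof}

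\begin{lemma}\label{mix}
Let $0<\kappa<p-1$ and $1\le V\in C^2$. Suppose $\bL V\le-c_0V^{1-1/p}$ outside a compact set $K$, with $c_0>0$. Then $\pi$ exists and $\Delta_T(x)\le CV(x)^{\kappa/p}T^{-\kappa}$ for $T\ge1$.
\end{lemma}
\begin{proof}
By \eqref{gauss}, compact sets are petite and skeleton chains are irreducible. In this situation the drift condition implies that $\pi$ exists and that $\Delta_T(x)\le CV(x)T^{1-p}$ \cite[Section 3]{DFG}. Let $\tau$ be the hitting time of $K$. The function $(v^{1/p}+c_0t/p)^p$ is concave in $v$. Evaluated at $v=V(\bar X_t)$, it is therefore a supermartingale up to time $\tau$, and so $\E_x\tau^p\le CV(x)$. By the strong Markov property,
\[
\Delta_T(x)\le2\,\mathbb P_x(\tau>T/2)+\sup_K\Delta_{T/2}\le C\big(V(x)T^{-p}\big)^{\kappa/p}+CT^{1-p}.\qedhere
\]
\end{proof}

\section{Averaging as a perturbation of the drift: Proof of Theorem \ref{comp}}\label{sec:comp}
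\subsection{Heuristics}
The law of $X_t$ solves the averaged Fokker--Planck equation up to terms of order $\epsilon$. These terms contain derivatives of order one to four and no term of order zero. After smoothing by $\cR$, Lemma \ref{kernel}(c) rewrites each of them as the divergence of a flux dominated by the smoothed density. Dividing this flux by the density gives a bounded drift. No error of order one is created, because $\cR$ commutes with $\bL$.

\subsection{Proof of Theorem \ref{comp}}
Fix an admissible system. Constants in this section do not depend on $\epsilon,t,x,y$. By [C2], $\E\Lambda^2(Y_\tau)\le\Lambda^2(y)+K_0t/\epsilon$ for stopping times $\tau\le t$. This gives uniform integrability, so Dynkin's formula applies to any function which, together with its drift, is bounded by a multiple of $\Lambda$.

\begin{lemma}\label{cond}
Let $G\in C^2(\R^n)$ be positive and bounded, with $|\nabla G|+|\nabla^2G|\le C_1G$. For $\epsilon$ small enough, depending on $C_1$ but not on $G$,
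\[
\E[\Lambda(Y_t)G(X_t)]\le C\Lambda(y)\,\E G(X_t)\qquad\text{for all }t\ge0.
\]
\end{lemma}
\begin{proof}
We have $|\cL_SG|\le C_2G$, and $\cL^x\Lambda\le(K_0-r_0\Lambda)/2$ by [C2]. Put $K=4K_0/r_0$ and $\varrho=r_0/(4\epsilon)$, and take $\epsilon$ so small that $\varrho\ge2C_2$. Then
\[
\fL\big((\Lambda-K)G\big)\le\big(\tfrac12\varrho K-2\varrho\Lambda+C_2\Lambda+C_2K\big)G\le-\varrho(\Lambda-K)G .
\]
As $(\Lambda-K)G$ is bounded below, $\E[(\Lambda(Y_t)-K)G(X_t)]\le e^{-\varrho t}\Lambda(y)G(x)$. Finally, $\E G(X_t)\ge e^{-C_2t}G(x)\ge e^{-\varrho t}G(x)$.
\end{proof}

For functions $F$ of $x$ define
\[
\cX F=\sum_i\chi_{b_i}\partial_iF+\sum_{i,j}\chi_{\Sigma_{ij}}\partial_{ij}F,\qquad F^\epsilon=F+\epsilon\cX F .
\]
By [C3], $\cL^x\cX F=(\bL-\cL_S)F$. Hence, for $F\in C_b^4$,
\begin{equation}\label{key}
\fL F^\epsilon=\bL F+\epsilon\cL_S\cX F=(\bL F)^\epsilon+\epsilon\sum_{1\le|\alpha|\le4}D_\alpha\partial^\alpha F,\qquad|D_\alpha(x,y)|\le C\Lambda(y).
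\end{equation}
Here the $D_\alpha$ are the coefficients of $\cL_S\cX-\cX\bL$. Apply Dynkin's formula to $(\bP_{t-s}f)^\epsilon$, and use Lemma \ref{cond} with $G=1$. For small $\epsilon$ and all $(x,y)$ this gives
\begin{equation}\label{short}
\Err(t;x,y)\le C\epsilon\Lambda(y),\qquad 0\le t\le2 .
\end{equation}

\begin{proposition}\label{shadow}
There is $\eta_0>0$ with the following property. Let $\eta=\epsilon\Lambda(y)\le\eta_0$, and let $\rho_t(z)=\E\,r(X_t,z)$ be the density of $\mathrm{Law}(X_t)\cR$. Then there is a solution $Z$ of \eqref{ctrl} with $|c|\le C\eta$ whose densities $q_t$ satisfy, for all $t\ge0$,
\begin{gather}
|q_t-\rho_t|\le C\eta\rho_t\le\tfrac12\rho_t,\label{qrho}\\
\Err(t+2;x,y)\le C\big(\eta+\|q_t-q_0\bP_t\|\big).\label{err}
\end{gather}
\end{proposition}
\begin{proof}
Define $q_t(z)=\E\big[(r(\cdot,z))^\epsilon(X_t,Y_t)\big]$. Lemma \ref{kernel}(a) and Lemma \ref{cond} with $G=r(\cdot,z)$ give \eqref{qrho}. Since $\cX1=0$, each $q_t$ is a probability density. For $u\in C_c^\infty$ we have $q_t(u)=\E(\cR u)^\epsilon(X_t,Y_t)$. Now use \eqref{key} with $F=\cR u$, together with \eqref{res} and Lemma \ref{kernel}(c). They show that $q_t$ solves the equation of Lemma \ref{super} with
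\[
c(t,z)=\frac{\epsilon}{q_t(z)}\,\E\sum_{1\le|\alpha|\le4}D_\alpha(X_t,Y_t)J_\alpha(X_t,z).
\]
By Lemma \ref{cond} and \eqref{qrho},
\[
|c(t,z)|\le C\epsilon\,\frac{\E[\Lambda(Y_t)r(X_t,z)]}{q_t(z)}\le C\eta .
\]
Lemma \ref{super} provides $Z$.

It remains to undo the smoothing. Let $\|f\|_{C_b^4}\le1$ and $u=(1-\bL)\bP_1f$. Then $\|u\|_\infty\le C$, and $\bP_2f=\cR u$ by \eqref{res}. The Markov property, \eqref{short} and $\E\Lambda(Y_t)\le C\Lambda(y)$ give
\[
\cP^\epsilon_{t+2}f(x,y)=\E\,\bP_2f(X_t)+O(\eta)=\rho_t(u)+O(\eta)=q_t(u)+O(\eta).
\]
On the other hand, $\bP_{t+2}f(x)=\rho_0(\bP_tu)=q_0(\bP_tu)+O(\eta)$. This proves \eqref{err}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
The claim is trivial if $\eta>\eta_0$, and it is \eqref{short} if $t\le2$. Otherwise the first bound follows from \eqref{err} and Lemma \ref{super}.

For the second bound, let $Q_t$ be the transition kernel of \eqref{ctrl} from time $0$ to time $t$. By \eqref{qrho},
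\[
\|q_t-q_0\bP_t\|\le C\eta+\int_1^\infty e^{1-s}\|\delta_x\bP_sQ_t-\delta_x\bP_{s+t}\|\,ds .
\]
The measure $\delta_x\bP_sQ_t$ is the law at time $s+t$ of \eqref{ctrl} started at $x$, with the extra drift switched on at time $s$. So the integral is at most $\omega_x(C\eta)$.
\end{proof}

\section{Uniform in time bounds: Proof of Theorem \ref{rate} and of Theorem \ref{main}(i), (iii)}\label{sec:uit}

\begin{lemma}\label{blocks}
Let $q_t$ be the laws of a solution of \eqref{ctrl} with $|c|\le\theta\le1$. Suppose $q_t(\Delta_T)\le MT^{-\kappa}$ for all $t\ge0$ and $T\ge1$. Then $\sup_t\|q_t-q_0\bP_t\|\le C\theta^\gamma$, with $\gamma$ as in Theorem \ref{rate} and $C$ depending only on $M,\kappa,\gamma,\bL$.
\end{lemma}
\begin{proof}
Fix $t$ and $|f|\le1$. Put $A(T)=q_{t-T}(\bP_Tf)$ for $0\le T\le t$. We must bound $A(0)-A(t)$.

Let $T<T'\le t$ with $\theta^2(T'-T)\le1$. Let $\mathcal E$ be the Girsanov density which removes $c$ on $[t-T',t-T]$. By the Burkholder--Davis--Gundy inequality, every $L^q$ norm of $\mathcal E-1$ with $q<\infty$ is at most $C_q\theta\sqrt{T'-T}$. Since $\E\,\mathcal E=1$,
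\[
A(T)-A(T')=\E\big[(1-\mathcal E)(\bP_Tf-\pi(f))(Z_{t-T})\big].
\]
Moreover $|\bP_Tf-\pi(f)|\le\Delta_T\le2$. By H\"older's inequality, for any $s>1$,
\[
|A(T)-A(T')|\le C_s\,\theta\sqrt{T'-T}\,\max\{1,T\}^{-\kappa/s}.
\]
Sum over the partition of $[0,\min\{t,\theta^{-2}\}]$ by the points $1,2,4,\dots$ If $t>\theta^{-2}$, add the bound $|A(\theta^{-2})-A(t)|\le2M\theta^{2\kappa}$, which follows by comparing both terms with $\pi(f)$. Altogether,
\[
|A(0)-A(t)|\le C_s\,\theta\sum_{1\le2^j\le\theta^{-2}}2^{j(1/2-\kappa/s)}+2M\theta^{2\kappa}.
\]
If $\kappa>1/2$, choose $s$ with $\kappa/s>1/2$, and the right-hand side is $O(\theta)$. If $\kappa\le1/2$, it is $O(\theta^{2\kappa/s})$ for every $s>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
We may assume $\epsilon$ small. By \eqref{short} and \eqref{err}, it suffices to check the hypothesis of Lemma \ref{blocks}, uniformly in $\epsilon$, for the process $Z$ of Proposition \ref{shadow}.

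In case (a), boundedness of the coefficients gives $\cR\jb\cdot^k\le C\jb\cdot^k$. By \eqref{qrho}, $q_t(\Delta_T)\le CT^{-\kappa}\E\jb{X_t}^k$.

In case (b), put $p=1+\kappa$ and let $\kappa'<\kappa$. As $\bL V$ is bounded above, $q_0(V)\le2\cR V(x)<\infty$. For small $\epsilon$ we have $|c|\le\theta$, so Lemma \ref{mom} applies to $V(Z_t)$. Together with Lemma \ref{mix} it gives $q_t(\Delta_T)\le CT^{-\kappa'}$. Since $\kappa'<\kappa$ is arbitrary, the claim follows.

The last sentence of the theorem is proved in Example \ref{ex:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We show that \eqref{L} implies hypothesis (b) of Theorem \ref{rate} for some $\kappa>0$. Lemma \ref{mix} then also gives the existence of $\pi$, so the three cases exclude each other.

We may assume $V\ge1$ and $\bL V+\theta|\nabla V|+1\le C\one_K$, with $K$ compact. It\^o's formula and Fatou's lemma give
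\[
\bP_hV+\int_0^h\bP_s(1+\theta|\nabla V|)\,ds\le V+C\int_0^h\bP_s\one_K\,ds .
\]
In particular $U=\cR V$ is finite. Apply $\cR$ to this inequality and put $N=\cR|\nabla V|$. Then $N$ is finite at some point, hence everywhere by Lemma \ref{kernel}(a). By the same lemma, $U$ and $N$ are smooth and each dominates its own derivatives, so they grow at most exponentially. We may therefore divide by $h$ and let $h\to0$, which gives
\[
\bL U+\theta N+1\le C\,\cR\one_K .
\]
The right-hand side vanishes at infinity. Lemma \ref{kernel}(a) and (c) give $|\nabla U|\le C\min\{U,N\}$. So for some $\theta_1>0$ we have $\bL U+2\theta_1|\nabla U|\le-1/2$ outside a compact set. There, for $\kappa$ small enough,
\begin{align*}
\bL U^{1+\kappa}+\theta_1|\nabla U^{1+\kappa}|
&=(1+\kappa)U^\kappa\Big(\bL U+\theta_1|\nabla U|+\kappa\frac{\bar\Sigma\nabla U\cdot\nabla U}{U}\Big)\\
&\le-\tfrac12U^\kappa .
\end{align*}
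This is hypothesis (b) for the function $U^{1+\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By density we may take $f\in C_c^\infty$. We claim that $\|\bP_Tf\|_\infty\to0$ as $T\to\infty$. Granting this, Theorem \ref{comp} and the Markov property at time $t-T$ give, for small $\epsilon$ and every $T$,
\[
\sup_{t\ge0}|\cP^\epsilon_tf(x,y)-\bP_tf(x)|\le2\|\bP_Tf\|_\infty+C\|f\|_{C_b^4}\,\epsilon\Lambda(y)\sqrt{1+T}.
\]
This suffices.

To prove the claim, note that $|f|\le C\psi$, where $\psi=\cR|f|\in C_0$. We first observe that
\[
\ell(S):=\Big\|S^{-1}\int_0^S\bP_s\psi\,ds\Big\|_\infty\to0\qquad\text{as }S\to\infty.
\]
Otherwise the measures $S_k^{-1}\int_0^{S_k}\delta_{x_k}\bP_s\,ds$ would have a non-zero vague limit for some $x_k$ and $S_k\to\infty$. This limit would be a finite invariant measure.

Next, fix $x$ and let $\varpi_t$ be the density of $\delta_x\bP_{(1+s/T)t}\cR$. By Lemma \ref{kernel}(a), $|\nabla\varpi_t|\le C\varpi_t$. Hence $\varpi_t$ solves the equation of Lemma \ref{super} with
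\[
c=\frac sT\Big(\bar b-\frac{\operatorname{div}(\bar\Sigma\varpi_t)}{\varpi_t}\Big),\qquad|c|\le\frac{Cs}T .
\]
Taking $t=T$ in that lemma gives $\|\bP_{T+s}\psi-\bP_T\psi\|_\infty\le C\|f\|_\infty\,s/\sqrt T$. Averaging over $s\in[0,S]$ yields $\|\bP_T\psi\|_\infty\le\ell(S)+C\|f\|_\infty S/\sqrt T$, and the claim follows.
\end{proof}

\section{Necessity: Proof of Theorem \ref{main}(ii)}\label{sec:nec}
\subsection{A fast oscillator which creates a prescribed drift}
On the circle, the operator $\mathcal G=\partial_\xi^2-\sin\xi\,\partial_\xi$ has the invariant probability measure $\mu\propto e^{\cos\xi}d\xi$, and $\mu(\cos)>0$. Put $H=1-\cos/\mu(\cos)$ and $h=-\mathcal GH$. Both functions are even, and
\begin{equation}\label{H}
\mu(H)=\mu(H')=\mu(hH')=0,\qquad\mu(H'')=1 .
\end{equation}
For $\beta\in C_b^\infty(\R^n;\R^n)$ let $S(\beta)$ be the system
\begin{align*}
dX_t&=\big(\bar b(X_t)+h(Y_t-X^1_t)\beta(X_t)\big)dt+\sqrt2\,\bar\sigma(X_t)\,dW_t,\\
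dY_t&=-\epsilon^{-1}\sin(Y_t-X_t^1)\,dt+\sqrt{2/\epsilon}\;dB_t ,
\end{align*}
where $X^1$ is the first coordinate of $X$. It is admissible, with $\Lambda=1$, $\chi_b=H(y-x_1)\beta(x)$ and $\chi_\Sigma=0$. Write $[F]=\sum_{1\le|\alpha|\le5}|\partial^\alpha F|$.

\begin{lemma}\label{expand}
Let $\|\beta\|_{C_b^4}\le\delta\le1$. For every smooth $F(x)$ there is a smooth $\tilde F(x,y)$ such that, pointwise,
\begin{gather*}
|\tilde F-F|+|\nabla_{x,y}(\tilde F-F)|\le C\epsilon[F],\\
|\fL\tilde F-\bL F-\epsilon\bar\Sigma_{11}\,\beta\cdot\nabla F|\le C(\delta^2\epsilon+\epsilon^2)[F].
\end{gather*}
The constant depends only on $\bL$.
\end{lemma}
\begin{proof}
Put $\psi=\beta\cdot\nabla F$ and $\xi=y-x_1$. Then $\cX F=H(\xi)\psi$, and
\[
\cL_S\cX F=H\,\bL\psi-H'\big(\bar b_1\psi+2(\bar\Sigma\nabla\psi)_1\big)+H''\bar\Sigma_{11}\psi+hH\,\beta\cdot\nabla\psi-hH'\beta_1\psi .
\]
This has the form $\sum_jk_j(\xi)\mathcal D_jF$. The $k_j$ are smooth and periodic, and the $\mathcal D_j$ are differential operators in $x$ of order at most three with no term of order zero. Solve $\mathcal G\hat k_j=\mu(k_j)-k_j$ on the circle, and set
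\[
\cX_2F=\sum_j\hat k_j(\xi)\mathcal D_jF,\qquad\tilde F=F+\epsilon\cX F+\epsilon^2\cX_2F .
\]
By \eqref{H},
\[
\fL\tilde F=\bL F+\epsilon\big(\bar\Sigma_{11}\psi+\mu(hH)\,\beta\cdot\nabla\psi\big)+\epsilon^2\cL_S\cX_2F .
\]
The last term involves at most four derivatives of $\beta$ and five of $F$. Both bounds follow.
\end{proof}

\subsection{A control problem}
Fix $\varphi\in C_c^\infty$ with $0\le\varphi\le1$ and $\varphi\not\equiv0$. For $\lambda,\theta\in(0,1]$, let $w=w_{\lambda,\theta}$ be the infimum of $\E_x\int_0^\infty e^{-\lambda t}\varphi(Z_t)\,dt$ over all extra drifts bounded by $\theta$. It is the bounded $C^2$ solution of
\begin{equation}\label{hjb}
\lambda w-\bL w+\theta|\nabla w|=\varphi ,
\end{equation}
see \cite[Section 3.5]{ABG}. We have $0\le\lambda w\le1$, and interior elliptic estimates give $\|w\|_{C_b^2}\le C/\lambda$. Comparison with the choice $c=0$ shows that $w\in C_0$. From now on constants depend only on $\bL$ and $\varphi$, unless indicated otherwise.

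\begin{lemma}\label{disc}
There is $A_0$ such that $|\nabla w(z)|\le Ce^{A_0|z|}$ for all $\lambda,\theta\in(0,1]$. If \eqref{L} fails, then $\lambda\max w_{\lambda,\theta}\to0$ as $\lambda\to0$, for each $\theta$.
\end{lemma}
\begin{proof}
The function $w$ attains a positive maximum. By \eqref{hjb}, it does so in the support of $\varphi$. So $v=\max w-w\ge0$ vanishes at a point of that support, and
\[
\bL v+\theta|\nabla v|=\varphi-\lambda w\in[-1,1].
\]
Regard this as a linear equation with bounded drift. The Harnack inequality with right-hand side \cite[Theorems 9.20 and 9.22]{GT} gives $1+v(z')\le C(1+v(z))$ for $|z-z'|\le1$. Hence $v(z)\le Ce^{A_0|z|}$. Interior $W^{2,q}$ and Schauder estimates then give the gradient bound, and local $C^{2,1/2}$ bounds on $v$, uniformly in $\lambda$ and $\theta$.

Suppose that $\lambda\max w\to\ell>0$ along a sequence $\lambda\to0$. Along a subsequence, $v\to V\ge0$ in $C^2_{\rm loc}$ and $\lambda w=\lambda\max w-\lambda v\to\ell$. Thus $\bL V+\theta|\nabla V|=\varphi-\ell$, and $V/\ell$ satisfies \eqref{L}.
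\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}
For a system $S(\beta)$ started at $(x,y)$, put
\[
\nu=\lambda\int_0^\infty e^{-\lambda t}\,\mathrm{Law}(X_t,Y_t)\,dt ,
\]
and let $m$ be the $x$-marginal of $\nu$. We will choose $\beta$ so that $m(\bP_1\varphi)$ is small.

\emph{Step 1: a Harnack inequality for $m$.} Let $\|\beta\|_\infty\le1$. Removing the bounded drift $h\beta$ by Girsanov's theorem turns $X$ into $\bar X$. By the Cauchy--Schwarz inequality, $(\bP_1\psi(z))^2\le C\,\cP^\epsilon_1(\psi^2)(z,y')$ for all $\psi\ge0$ and all $(z,y')$. Also $\nu\cP_1^\epsilon\le e^\lambda\nu$. With \eqref{gauss} this gives
\begin{equation}\label{low}
\int\Big(\int_{B(z,3)}\psi\Big)^2m(dz)\le C\,m(\psi^2).
\end{equation}
Put $M(z)=m(B(z,1))$. Taking for $\psi$ the indicator of a unit ball gives $m(B(z,2))\le CM(z)$. Therefore
\begin{equation}\label{har}
M(z')\le Ce^{A|z-z'|}M(z)
\end{equation}
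for some $A\ge A_0$. The constants do not depend on $\beta,\epsilon,\lambda$ or on the initial datum.

\emph{Step 2: the choice of $\beta$.} With $w$ from \eqref{hjb}, set
\[
F=\bP_1w,\qquad N=e^{-(A+1)\jb\cdot}*|\nabla w|,\qquad\mathbf e=-\nabla F/N .
\]
We have $N>0$ and $|\partial^\alpha N|\le C_\alpha N$. By Lemma \ref{kernel}(b), \eqref{gauss} and Lemma \ref{disc},
\begin{equation}\label{FN}
|\partial^\alpha F|\le C_\alpha N\ \ (|\alpha|\ge1),\qquad\bP_1|\nabla w|\le CN,\qquad N(z)\le C\min\{e^{A|z|},\lambda^{-1}\}.
\end{equation}
Hence every derivative of $\mathbf e$ is bounded, uniformly in $\lambda$ and $\theta$.

Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\zeta_R(z)=\zeta(|z|-R)$. Let $C_*$ bound the $C_b^4$ norms of $(1-\zeta_R)\mathbf e$ and $\zeta_{R'}(1-\zeta_R)\mathbf e$ for all $R,R'\ge1$. Suppose that $R\ge1$ and that $\beta_0$ is smooth, vanishes outside $B(0,R)$ and satisfies $\|\beta_0\|_{C_b^4}\le\delta\le1$. Define
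\begin{equation}\label{beta}
\tilde\beta=\beta_0+\frac{\delta}{C_*}(1-\zeta_{R+1})\,\mathbf e .
\end{equation}
The two terms have disjoint supports, so $\|\tilde\beta\|_{C_b^4}\le\delta$. By \eqref{FN},
\begin{equation}\label{push}
\bar\Sigma_{11}\,\tilde\beta\cdot\nabla F\le-\frac{\lambda_-\delta}{C_*}\,\frac{|\nabla F|^2}{N}+C_R\qquad\text{on }\R^n,
\end{equation}
where $C_R$ does not depend on $\lambda,\theta$. In Steps 3 and 4, $m$ refers to $S(\tilde\beta)$.

\emph{Step 3: the effect of the induced drift.} Put $I=\int M|\nabla w|\,dz\in(0,\infty)$. We claim that, for $\theta$ below some constant $\theta_0$,
\begin{equation}\label{gain}
m(N)\le CI,\qquad m\big(|\nabla F|^2/N\big)\ge C^{-1}I-C .
\end{equation}
The values of $N$ on a unit ball are comparable, so $m(N)\le C\int MN\,dz$. By \eqref{har}, the last integral is at most $CI$. This is the first bound.

Next use \eqref{low} with $\psi=|\nabla F|/\sqrt N$, and then the Cauchy--Schwarz inequality. We get
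\begin{equation}\label{cs}
\Big(\int M|\nabla F|\,dz\Big)^2=\Big(\int\int_{B(z,1)}|\nabla F|\;m(dz)\Big)^2\le C\,m(N)\,m\big(|\nabla F|^2/N\big).
\end{equation}
Finally, $w-F=-\int_0^1\bP_s\bL w\,ds$, and $|\bL w|\le1+\theta|\nabla w|$ by \eqref{hjb}. By \eqref{gauss} and \eqref{har}, $\int M(z)|\nabla_z\Gamma_s(z,z')|\,dz\le Cs^{-1/2}M(z')$ for $s\le1$. Since $\int M\,dz=|B(0,1)|$, it follows that
\[
\int M|\nabla(w-F)|\,dz\le C+C\theta I .
\]
So $\int M|\nabla F|\,dz\ge I/2-C$ for small $\theta$. Inserting this into \eqref{cs} proves \eqref{gain}.

\emph{Step 4: loss of mass for one value of $\epsilon$.} Let $\tilde F$ be given by Lemma \ref{expand}. Dynkin's formula gives $\nu(\lambda\tilde F-\fL\tilde F)=\lambda\tilde F(x,y)$. By \eqref{FN}, $\lambda|\tilde F-F|\le C\epsilon$. By \eqref{hjb}, $\lambda F-\bL F=\bP_1\varphi-\theta\bP_1|\nabla w|$. Therefore
\[
m(\bP_1\varphi)\le\lambda\max w+C\epsilon+\epsilon\,m\big(\bar\Sigma_{11}\tilde\beta\cdot\nabla F\big)+C(\theta+\delta^2\epsilon+\epsilon^2)\,m(N).
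\]
By \eqref{push} and \eqref{gain}, there is a constant $C_1\ge1$, independent of $R,\delta,\epsilon,\lambda,\theta$, such that
\[
m(\bP_1\varphi)\le\lambda\max w+C_R\,\epsilon+\Big(C_1(\theta+\delta^2\epsilon+\epsilon^2)-\frac{\delta\epsilon}{C_1}\Big)I .
\]
Fix $\delta=1/(3C_1^2)$ once and for all. If $\epsilon\le\delta^2$ and $\theta\le\min\{\theta_0,\delta^2\epsilon\}$, the coefficient of $I$ is non-positive.

Given an integer $k\geq1$, first choose $\epsilon\le\min\{\delta^2,1/k\}$ with $C_R\epsilon\le1/k$. Then choose $\theta$ as above. Since \eqref{L} fails, Lemma \ref{disc} lets us choose $\lambda\le1/k$ with $\lambda\max w\le1/k$. With these choices,
\begin{equation}\label{loss}
m(\bP_1\varphi)\le2/k\qquad\text{for every initial datum.}
\end{equation}

\emph{Step 5: one system for a sequence of values of $\epsilon$.} Start from $\beta^{(0)}=0$ and $R_0=1$. Given $\beta^{(k-1)}$ vanishing outside $B(0,R_{k-1})$, apply Step 4 with $\beta_0=\beta^{(k-1)}$ and $R=R_{k-1}$. This yields $\epsilon_k$, $\lambda_k$ and $\tilde\beta^{(k)}$.

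The slow coefficients are bounded. So we can choose $R'\ge R_{k-1}+2$ such that, for $|x|\le k$, the slow component of $S(\tilde\beta^{(k)})$ leaves $B(0,R')$ before an independent exponential time of rate $\lambda_k$ with probability at most $1/k$. Put $\beta^{(k)}=\zeta_{R'}\tilde\beta^{(k)}$ and $R_k=R'+1$. Then $\|\beta^{(k)}\|_{C_b^4}\le\delta$.

The increments $\beta^{(k)}-\beta^{(k-1)}$ are supported in disjoint annuli. Their derivatives of each order are bounded uniformly in $k$. Hence $\beta=\lim_k\beta^{(k)}$ belongs to $C_b^\infty$, and it equals $\tilde\beta^{(k)}$ on the ball $B(0,R')$ of step $k$. By \eqref{loss}, the system $S(\beta)$ satisfies
\[
\lambda_k\int_0^\infty e^{-\lambda_kt}\,\cP^{\epsilon_k}_t(\bP_1\varphi)(x,y)\,dt\le3/k\qquad\text{for }|x|\le k,\ y\in\R .
\]
Let $0\le f\in C_c$. Since $\bP_1\varphi$ is positive and continuous, $f\le C_f\bP_1\varphi$. Also $\bP_tf(x)\to\pi(f)$ and $\lambda_k\to0$. Thus
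\[
\lambda_k\int_0^\infty e^{-\lambda_kt}\big(\bP_tf(x)-\cP_t^{\epsilon_k}f(x,y)\big)\,dt\longrightarrow\pi(f),
\]
which implies Theorem \ref{main}(ii).\qed

\section{Examples}\label{sec:ex}

\begin{example}[Langevin dynamics]
Let $\bL=\Delta-\nabla U\cdot\nabla$, with $\nabla U\in C_b^\infty$ and $\pi\propto e^{-U}$ a probability measure. If \eqref{L} holds, then $\int e^{\theta|x|}d\pi<\infty$. Indeed, $V$ is then a Lyapunov function for the Langevin dynamics with potential $U-\theta\jb x$. That dynamics is therefore positive recurrent, so its invariant density $e^{-U+\theta\jb x}$ is integrable.

For $n=1$ the converse holds too. Take
\[
V'(x)=e^{U(x)-\theta x}\int_x^\infty e^{-U(z)+\theta z}\,dz\qquad\text{for }x\ge1,
\]
and the mirror formula for $x\le-1$. Then $\bL V+\theta|V'|=-1$ for $|x|\geq1$. So in one dimension \emph{UiT averaging holds for all admissible systems if and only if $\pi$ has an exponential moment}. The number and the depth of the wells play no role.

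In any dimension, $U=\jb x^s$ with $0<s<1$ falls under case (ii). This is so although the convergence to equilibrium is faster than any power of $t$ \cite{DFG}.
\end{example}

\begin{example}[SES is not necessary]
Let $n=1$ and $\bL=\partial^2-U'\partial$ with $U'\in C_b^\infty$. Let $U$ be even and non-decreasing on $[0,\infty)$, with $U(x)\ge|x|/4-C$. Suppose that $U$ is constant on arbitrarily long intervals.

Take $V\ge1$ even, with $V'=e^{U-x/20}$ for $x\ge1$. There we have
\[
\bL V+\tfrac1{40}|V'|=-\tfrac1{40}V',\qquad V'\ge C^{-1}e^{4U/5},\qquad V\le Cxe^U .
\]
So hypothesis (b) of Theorem \ref{rate} holds with $\kappa=3$. Every admissible system therefore satisfies \eqref{uit} with $\gamma=1$.

On the other hand, let $f=\tanh$, so that $\pi(f)=0$. Integrating the identity $\bL\int_0^T\bP_tf\,dt=\bP_Tf-f$ against $e^{-U}$ over $(x,\infty)$ gives
\[
\int_0^T\partial_x\bP_tf(x)\,dt=e^{U(x)}\int_x^\infty(f-\bP_Tf)e^{-U}dz\ \xrightarrow[T\to\infty]{}\ e^{U(x)}\int_x^\infty fe^{-U}dz .
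\]
If $x\ge1$ and $U$ is constant on $[x,x+\ell]$, the limit is at least $\ell\tanh1$. Hence $\int_0^\infty\|\partial_x\bP_tf\|_\infty\,dt=\infty$. So neither SES nor the integrable decay mentioned in \cite[Example 8.2]{CDGOS} is necessary for the UiT rate $\epsilon$.
\end{example}

The last two examples use $S(\beta)$ with $n=1$, $\bar\Sigma=1$ and $\|\beta\|_{C_b^4}\le C\delta$, where $\delta$ is small. Apply Lemma \ref{expand} to $F(x)=x$ and put $\tilde X_t=\tilde F(X_t,Y_t)$. Then $|\tilde X_t-X_t|\le C\epsilon$. The It\^o process $\tilde X$ has quadratic variation rate $2+O(\epsilon)$ and drift
\begin{equation}\label{tilde}
\bar b(X_t)+\epsilon\beta(X_t)+O(\delta^2\epsilon+\epsilon^2).
\end{equation}

\begin{example}[The horizon $\epsilon^{-2}$ is sharp]\label{ex:bm}
Let $\bar b=0$, $\beta\equiv\delta$ and $x=0$. For small $\epsilon$ the drift \eqref{tilde} is at least $\delta\epsilon/2$. By Chebyshev's inequality, $\mathbb P(X_t>1)\ge0.9$ at time $t=K\epsilon^{-2}$, if $K$ is a large constant. In contrast, $\mathbb P(\bar X_t>0)=1/2$. So $\Err(K\epsilon^{-2};0,y)$ does not tend to zero.
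\end{example}

\begin{example}[The exponent $2\kappa$ is sharp]\label{ex:sharp}
Let $\kappa<1/2$ and $\gamma>2\kappa$. Choose $\kappa<\kappa_1<\min\{\gamma,1\}/2$, and put
\[
\bar b(x)=-(1+2\kappa_1)\frac{x}{\jb x^2},\qquad\beta(x)=-\delta\frac{x}{\jb x}.
\]
Then $\pi\propto\jb x^{-1-2\kappa_1}$. We have $\bar b(X_t)-\bar b(\tilde X_t)=O(\epsilon\jb{\tilde X_t}^{-2})$. So for $\delta$ and $\epsilon$ small and $|\tilde X_t|$ above a fixed level, the drift \eqref{tilde} points towards the origin and has size at least $|\bar b(\tilde X_t)|+\delta\epsilon/2$.

Take $p\in(1+\kappa,1+\kappa_1)$ and $V=\jb x^{2p}$. Since $2p-1<1+2\kappa_1$, we have $\bL V\le-c_0V^{1-1/p}$ outside a compact set. For the same reason $V(\tilde X_t)$ satisfies the hypothesis of Lemma \ref{mom}, uniformly in small $\epsilon$. By Lemmas \ref{mom} and \ref{mix}, hypothesis (a) of Theorem \ref{rate} holds with $k=2\kappa$.

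Now let $G=\exp(\delta\epsilon\jb x/4)$. By It\^o's formula, the drift of $G(\tilde X_t)$ is at most $-C^{-1}\epsilon^2G(\tilde X_t)+C\epsilon$. Hence $\sup_t\E G(\tilde X_t)\le C/\epsilon$. With $R=12(\delta\epsilon)^{-1}\log(1/\epsilon)$ we obtain
\[
\sup_t\mathbb P(|X_t|\ge R+1)\le C\epsilon^2,\qquad\text{whereas}\qquad\pi(|x|\ge R+2)\ge C^{-1}R^{-2\kappa_1}.
\]
Test against $f=1-\zeta_{R+1}$ and let $t\to\infty$. For small $\epsilon$ this gives
\[
\sup_{t\ge0}\Err(t;x,y)\ge C^{-1}\Big(\frac{\epsilon}{\log(1/\epsilon)}\Big)^{2\kappa_1}.
\]
Since $2\kappa_1<\gamma$, the bound \eqref{uit} fails. This completes the proof of Theorem \ref{rate}.
\end{example}

\end{document}
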